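# Resonance Heights and Cutoff Frequency of a Forced Sonic Vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a finite, uncompressed Hertzian chain with contact damping $\lambda$, driven at one end with amplitude $A$ and frequency $\omega$. Its "nonlinear spectrum" has been known from computations and experiments on particular chains. We prove laws for it at weak damping. For every odd number of beads, we construct $1{:}n$ resonances of all orders up to a multiple of $A^{1/9}\lambda^{-4/9}$, with explicit frequencies and heights. For every number of beads, we bound the force that any motion can sustain, and show that above a multiple of $A^{7/18}\lambda^{-5/9}$ a single period-1 response attracts all initial data. These upper and lower bounds match. The tallest resonance has exact order $A^2/\lambda^2$, the envelope of the spectrum falls as $\omega^{-6}$, and the cutoff frequency has exact order $A^{7/18}\lambda^{-5/9}$. We also give an explicit floor for the antiresonances.

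## *Introduction.*

The forced response of a finite linear lattice follows from its dispersion relation. The peaks lie at the normal frequencies, their heights are inversely proportional to the damping, and the pass band ends at a frequency fixed by the masses and springs. A chain of elastic beads that touch without precompression has no such relation. Its sound speed vanishes, which makes it the standard example of a sonic vacuum [1,2].

Pozharskiy *et al.* [3] found that this medium nevertheless has a spectrum. By numerical continuation for eleven beads, they obtained five peaks of transmitted force, carried by $1{:}n$ responses with $n=1,\dots,5$. The peaks are separated by antiresonances and followed by a stop band. The first two peaks and the dip between them were later measured [4].

Our question is what replaces the laws of the linear lattice. How high can the resonances be, how many survive a given damping, and where does the pass band end? We answer with bounds that hold for all motions, together with periodic solutions that attain them.

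Several earlier works bear on this question. Nonlinear normal modes and frequency bands of uncompressed chains were computed in [5]. Lydon *et al.* [6] found that a two-bead chain driven at high frequency settles into a compressed state with small oscillations, and described that state asymptotically. Resonances with precompression were studied in [7]. The standing waves used below are known symmetry-determined modes of chains with fixed ends [8]. Our construction follows the subharmonic Melnikov method [9], which has given damping thresholds for individual resonances of single oscillators [10]. Here the method must be made uniform in $n$, for a chain whose contacts open and close. To our knowledge, neither the scaling of the cutoff nor global attraction in the stop band has been established before.

## *Setup.*

We keep the model of [3]. Beads $i=1,\dots,N$ lie between an actuator $x_0=A\sin\omega t$ and a wall $x_{N+1}=0$. With overlaps $\delta_i=x_{i-1}-x_i$ and $f(y)=y_+^{3/2}$, the equations are

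$$\ddot x_i=G_i-G_{i+1},\qquad G_i=f(\delta_i)+\lambda\frac{d}{dt}(\delta_i)_+ . \tag{1}$$

The last term is a dashpot that acts only while the contact is closed. The transmitted force is $F=G_{N+1}$.

Define

$$U=\tfrac25\sum_{i=1}^{N+1}(\delta_i)_+^{5/2},\qquad R=\tfrac12\sum_{i=1}^{N+1}(\delta_i)_+^{2},\qquad p=\dot x+\lambda\nabla R,$$

where $\nabla$ acts on $x=(x_1,\dots,x_N)$. This Liénard-type substitution (compare [11]) turns (1) into the locally Lipschitz system

$$\dot x=p-\lambda\nabla R,\qquad \dot p=-\nabla U. \tag{2}$$

Writing $x(t)=aX(a^{1/4}t)$ changes the parameters according to

$$(A,\omega,\lambda)\mapsto(A/a,\ \omega a^{-1/4},\ \lambda a^{-1/4}). \tag{3}$$

Forces scale as $a^{3/2}$ and energies as $a^{5/2}$. We therefore set $A=1$ and restore it at the end. We assume $0<\lambda\le1$ throughout. Positive constants $c,C,\lambda_0$ depend only on $N$ unless indicated, and $\asymp$ means equality up to such constants.

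The envelope of the spectrum is

$$\mathcal F(\omega)=\sup_{\text{solutions}}\ \limsup_{t\to\infty}F(t).$$

It accounts for every long-term motion, whether stable or unstable, periodic or chaotic.

## *Results.*

Our central result determines this envelope. Let $\delta_*\in(0,1/N)$ be the unique root of

$$\delta_*^{3/2}=\frac1{2\pi}\int_0^{2\pi}f(\sin\theta-N\delta_*)\,d\theta . \tag{4}$$

**Theorem 1.**

**(a)** *For every $N$ and every $\omega>0$, all solutions exist and are bounded for $t\ge0$, and*

$$\mathcal F(\omega)\le C\max\{1,\ \min(\lambda^{-2},\ \lambda^{-4}\omega^{-6})\}.$$

**(b)** *Let $N+1$ be divisible by 2 or 3, let $\lambda\le\lambda_0$, and let $\lambda^{-1/3}\le\omega\le c\lambda^{-5/9}$. Then there is a solution of minimal period $2\pi n/\omega$, with $n\ge2$ and $n\asymp\omega^2\lambda^{2/3}$, for which*

$$\max F\ge c\lambda^{-4}\omega^{-6}.$$

**(c)** *For every $N$, if $\lambda\le\lambda_0$ and $\omega\ge C\lambda^{-5/9}$, then all solutions converge exponentially to one solution of period $2\pi/\omega$. Along it, $F=\delta_*^{3/2}+O(\lambda)$.*

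Define the cutoff $\omega_c$ as the infimum of the frequencies beyond which a period-1 solution always attracts all motions. For the lengths in (b), which include the $N=11$ of [3], the theorem gives

$$\sup_\omega\mathcal F\asymp\lambda^{-2},\qquad \omega_c\asymp\lambda^{-5/9}.$$

The pass band ends abruptly. Within a bounded frequency ratio, $\mathcal F$ drops from order $\lambda^{-2/3}$ to a plateau that is independent of $\lambda$ at leading order. The plateau is the compressed state seen in [6].

We next describe the individual resonances. Let $q$ be the even solution of $\ddot q=-|q|^{1/2}q$ with minimal period $2\pi$ and $q_0=q(0)>0$. Quadrature gives $q_0^{1/4}=2B(\frac25,\frac12)/(\sqrt5\,\pi)$, where $B$ is the beta function. For odd $N$, the undriven, undamped chain has the standing wave

$$Q(t)=q(t)\,(-1,0,1,0,-1,\dots).$$

Put

$$\gamma_n=\int_{-\pi/2}^{\pi/2}q^{3/2}\cos nt\,dt,\qquad D=\frac{4\pi}{9}(N+1)q_0^{5/2},\qquad \omega_n=\left(\frac{n^4|\gamma_n|}{\lambda D}\right)^{1/3}. \tag{5}$$

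**Theorem 2.** *Let $N$ be odd. Then $|\gamma_n|\asymp n^{-5/2}$ for all $n\ge1$. For each $\alpha\in(0,1)$ there is a constant $C_\alpha$, independent of $n$ and $\lambda$, such that the following holds whenever $\omega\ge C_\alpha n^{5/4}$.*

*If $\omega\le(1-\alpha)\omega_n$, there are at least two solutions of minimal period $2\pi n/\omega$, with different phases relative to the drive, of the form*

$$x(t)=(\omega/n)^4\left[Q\big(\omega(t-t_0)/n\big)+O(n^4/\omega^4)\right]. \tag{6}$$

*If $\omega\ge(1+\alpha)\omega_n$, no solution of period $2\pi n/\omega$ stays within $c(\omega/n)^4$ of the leading term of (6), for any $t_0$.*

Thus the $1{:}n$ response grows with frequency and ends near $\omega_n\asymp n^{1/2}\lambda^{-1/3}$. Its height there is asymptotically

$$F_n=q_0^{3/2}\left(\frac{n\gamma_n}{\lambda D}\right)^2\asymp\frac1{n^3\lambda^2}. \tag{7}$$

The frequency window in Theorem 2 is nonempty for every $n\le c_\alpha\lambda^{-4/9}$. The relative errors in $\omega_n$ and $F_n$ tend to zero with $n\lambda^{4/9}$. In this limit both laws are explicit in $N$: the frequencies scale as $(N+1)^{-1/3}$ and the heights as $(N+1)^{-2}$.

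The exponent $5/9$ comes from an energy balance, which the Appendix makes rigorous. A motion of amplitude $a$ loses energy of order $\lambda a^{9/4}$ per cycle. During one period of the drive, a bead travels a distance of order $\ell=a^{5/4}/\omega$. The actuator supplies at most order $\min(\ell^{3/2},\ell^2)$ per cycle, while the loss equals $\lambda(\omega\ell)^{9/5}$. Since $3/2<9/5<2$, the balance is most favorable at $\ell\approx1$. Even there it fails once $\lambda\omega^{9/5}$ is large.

We now turn to the antiresonances, whose depth is limited for every $N$ and $\omega$.

**Proposition 3.** *Every solution satisfies*

$$\liminf_{T\to\infty}\frac1T\int_0^TF\,dt\ \ge\ \frac{\Gamma(5/4)}{2\sqrt\pi\,\Gamma(7/4)}\,(N+1)^{-3/2}.$$

*Proof.* Solutions are bounded, so the integrals of $G_i-G_{i+1}$ and of the dashpot forces are $O(1)$. All contacts therefore carry the same mean force, as in [12]. Since $\sum_i\delta_i=\sin\omega t$, convexity gives

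$$\frac1{N+1}\sum_if(\delta_i)\ge f\!\left(\frac{\sin\omega t}{N+1}\right).$$

Averaging in time gives the claim. ∎

Finally, we let the amplitude vary. By (3), the laws above hold for small $\lambda A^{-1/4}$ in the form

$$\sup_\omega\mathcal F\asymp\frac{A^2}{\lambda^2},\qquad \omega_c\asymp A^{7/18}\lambda^{-5/9}.$$

For odd $N$, at least $cA^{1/9}\lambda^{-4/9}$ orders of resonance are present. In the $(A,\omega)$ plane, the high-frequency edge of the region where the $1{:}n$ response (6) exists is asymptotically the cubic $A=\lambda D\omega^3/(n^4|\gamma_n|)$.

## *Conclusions and Future Challenges.*

The spectrum of a weakly damped sonic vacuum obeys laws quite unlike those of a linear lattice. Its height is quadratic in the ratio of drive to damping. Its cutoff depends on both, and moves to infinity as the damping vanishes. Beyond the cutoff, the chain forgets its initial state and transmits an almost constant force.

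Several questions remain open. The resonances constructed here are standing waves, and we have not determined their stability. The stable peaks of [3] are traveling pulses. They obey Theorem 1(a), but constructing them by our method would require a nondegeneracy proof for the free pulse mode. Theorem 1(b) also remains open when $N+1$ is coprime to 6. Lastly, we have not evaluated $c$, $C$ or $\lambda_0$, so we do not claim that the damping used in [3] lies in the asymptotic regime.

## *Appendix.*

### A. Notation

We apply (3) with a factor $a\ge1$ chosen as needed, and keep the letters $x,p,t$. The amplitude, frequency and damping become

$$\varepsilon=1/a,\qquad \nu=\omega a^{-1/4},\qquad \mu=\lambda a^{-1/4}.$$

The phase of the drive is $\theta=\nu t+\varphi$. A bar denotes the mean over $\theta$ at fixed $x$, and $U_0,R_0$ are the potentials for $\varepsilon=0$. We use the energy

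$$E=\tfrac12|p|^2+\bar U(x).$$

The overlaps sum to zero when $\varepsilon=0$, so $U_0\ge c|x|^{5/2}$. Jensen's inequality gives $\bar U\ge U_0$. A bound on $E$ therefore bounds $(x,p)$ uniformly in $\varepsilon$.

Let $s=-x_1$. For a function $g$, let $\bar g(s)$ be the mean of $g(s+\varepsilon\sin\theta)$, and put $\tilde g=g(s+\varepsilon\sin\theta)-\bar g(s)$. Let $\Phi[g]$ be the $\theta$-primitive of $\tilde g$ with mean zero. It is odd about $\theta=\pi/2$, and

$$\partial_s\Phi[g]=\Phi[g'],\qquad \sup_\theta|\Phi[g]|\le\int_0^{2\pi}|\tilde g|\,d\theta .$$

If $\Psi(z,\theta)$ has mean zero in $\theta$, one integration by parts on a time interval $I$ gives

$$\left|\int_I\Psi(z(t),\theta)\,dt\right|\le\frac C\nu\left(\sup|\Psi|+\int_I\sup_\theta|\partial_z\Psi\cdot\dot z|\,dt\right). \tag{A1}$$

When $\Psi$ is only Lipschitz in $z$, its Lipschitz constant replaces $\partial_z\Psi$.

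### B. The work of the actuator

**Lemma 1.** *Suppose $E\le M$ on $I$, and let $\Delta E$ be the change of $E$ across $I$. Put*

$$w=\min(\varepsilon,\ \varepsilon\nu^{-3/2},\ \varepsilon^{1/2}\nu^{-2}),\qquad \beta=\big(\varepsilon/(1+\nu)\big)^{1/2}.$$

*Then*

$$\left|\Delta E+\mu\int_I\nabla\bar U\cdot\nabla\bar R\,dt\right|\le C_M\big[\beta+|I|(w+\mu\beta)\big].$$

*Proof.* With $g(y)=y_+$, Eq. (2) gives

$$\dot E+\mu\nabla\bar U\cdot\nabla\bar R=p_1\tilde f+\mu(\partial_1\bar U)\tilde g .$$

The right side is $O(\varepsilon)$, which settles the case $\nu\le1$.

Let $\nu\ge1$. The last term integrates to $O(\mu\varepsilon|I|)$ directly, and to $O(\mu(\varepsilon+|I|)/\nu)$ by (A1). It obeys the claimed bound because $\min(\varepsilon,1/\nu)\le C\beta$.

Put $k=\dot p_1=f(\delta_1)-f(\delta_2)$. We have $\dot s=-p_1+O(\mu)$, $|\Phi[f]|\le C\varepsilon$ and $|\Phi[f']|\le C\varepsilon^{1/2}$. Differentiating $p_1\Phi[f]$ therefore gives

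$$\int_Ip_1\tilde f\,dt=-\frac1\nu\int_I\Psi[f]\,dt+O(\beta+\mu\beta|I|),\qquad \Psi[f]=k\Phi[f]-p_1^2\Phi[f'] .$$

A second integration by parts would meet the singularity of $f''$. To handle it, let $h\ge0$ be continuous and integrable. Differentiating $p_1\int_0^sh$ gives

$$\int_Ip_1^2h(s)\,dt\le C(1+|I|)\|h\|_1+C\mu|I|\,\|h\|_\infty . \tag{A2}$$

Split $f=f_L+\check f$, where $f_L$ is a mollification of $f$ on the scale

$$L=\min\big(\nu^{-1},\ \varepsilon^{-1}\nu^{-2}\big).$$

The function $f'$ is Hölder continuous with exponent $1/2$, and $\|f''(\cdot+r)-f''\|_1=C|r|^{1/2}$. Hence

$$\|\check f'\|_\infty+\|\check f''\|_1\le CL^{1/2},\qquad \|f_L''\|_\infty+\|f_L'''\|_1\le CL^{-1/2},$$

and the Hölder-$\frac12$ constant of $f_L''$ is at most $C/L$. Define $h_0(s)=\sup_\theta|\Phi[\check f']|$ and $h_1(s)=\sup_\theta|\Phi[f_L'']|$. The preceding bounds yield

$$\|\Phi[\check f]\|_\infty+\|h_0\|_1\le C\varepsilon L^{1/2}=C\nu w,\qquad \|h_0\|_\infty\le C\varepsilon^{1/2},$$

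$$\|\Phi[f_L']\|_\infty+\|h_1\|_1\le C\min(\varepsilon^{1/2},\varepsilon L^{-1/2})=C\nu^2w,$$

$$\|h_1\|_\infty\le C\min(L^{-1/2},\varepsilon^{1/2}/L)\le C\varepsilon^{1/2}\nu .$$

By (A2), the rough part satisfies

$$\frac1\nu\int_I|\Psi[\check f]|\,dt\le C(1+|I|)w+C\mu\beta|I|.$$

The smooth part $\Psi[f_L]$ is odd about $\theta=\pi/2$, so it has mean zero. It is $O(\varepsilon^{1/2})$. With $z=(x,p)$ and $\varepsilon\le\nu^2w$, we also have

$$|\partial_z\Psi[f_L]\cdot\dot z|\le C\big(\nu^2w+p_1^2h_1(s)\big).$$

Applying (A1) and then (A2) gives

$$\frac1\nu\left|\int_I\Psi[f_L]\,dt\right|\le C\beta+C(1+|I|)w+C\mu\beta|I| .$$

Since $w\le C\beta$, the lemma follows. ∎

### C. Proof of Theorem 1(a)

Suppose the unscaled energy equals $a^{5/2}$ at some time, with $a$ large, and rescale so that $E=1$. Consider an interval $I$ on which $\frac12\le E\le2$.

The quantity

$$\nabla U_0\cdot\nabla R_0=\sum_{i=1}^N\big[f(\delta_i)-f(\delta_{i+1})\big]\big[(\delta_i)_+-(\delta_{i+1})_+\big]$$

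is nonnegative. It vanishes only if all $(\delta_i)_+$ are equal, which forces $x=0$ because $\sum\delta_i=0$. By homogeneity it is at least $cU_0$.

The virial identity reads

$$\frac d{dt}(x\cdot p)=|p|^2-\tfrac52U_0+O(\varepsilon+\mu).$$

It gives

$$\tfrac12|I|\le\int_IE\,dt\le\tfrac94\int_IU_0\,dt+C+C(\varepsilon+\mu)|I|.$$

For large $a$ we conclude that $\int_I\nabla\bar U\cdot\nabla\bar R\,dt\ge c|I|-C$.

Now $\beta\le a^{-1/2}$ and $\mu\le a^{-1/4}$. Lemma 1 therefore provides $c_1>0$ such that

$$a\ge1/c_1\ \text{ and }\ w\le c_1\mu\quad\Longrightarrow\quad\Delta E\le\tfrac12-c\mu|I| .$$

Under these conditions the energy halves in finite time, before it can double. If they hold for all $a\ge a_*$, every solution is global, and its unscaled energy eventually stays below $2a_*^{5/2}$. Consequently $\mathcal F\le Ca_*^{3/2}$.

In the original parameters,

$$\frac w\mu=\frac1\lambda\min\big(a^{-3/4},\ a^{-3/8}\omega^{-3/2},\ a^{1/4}\omega^{-2}\big). \tag{A3}$$

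The first two entries allow the choice $a_*=C\max\{1,\min(\lambda^{-4/3},\lambda^{-8/3}\omega^{-4})\}$. This proves (a). ∎

### D. Proof of Theorem 1(c)

The geometric mean of the last two entries of (A3), with weights $2/5$ and $3/5$, gives

$$w/\mu\le\lambda^{-1}\omega^{-9/5}\quad\text{for every }a.$$

If $\omega\ge C\lambda^{-5/9}$, we may thus take $a_*=1/c_1$. All solutions then eventually obey a fixed energy bound. From now on we take $a=1$, so that $w=\omega^{-2}\le\lambda^{10/9}$.

*Approach to the compressed state.* Consider the averaged, undamped flow $\dot x=p$, $\dot p=-\nabla\bar U$. At an equilibrium, all contact forces are equal. They cannot vanish, since then $s\le-1$ and $\delta_i\le0$ for $i\ge2$, contradicting $s+\sum_{i\ge2}\delta_i=0$. Hence the only equilibrium is $z_*=(x_*,0)$, with $\delta_i=\delta_*$ for $i\ge2$ and $s=-N\delta_*\in(-1,0)$. It minimizes $E$, and we call its energy $E_*$.

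Along this flow, with $g(y)=y_+$,

$$J(z,T):=\int_0^T\nabla\bar U\cdot\nabla\bar R\,dt+\big[p\cdot\nabla\bar R\big]_0^T=\int_0^T\Big(\bar g'(s)\dot s^2+\sum_{i\ge2}\big[\tfrac d{dt}(\delta_i)_+\big]^2\Big)dt .$$

The first expression is continuous in the initial point $z$. The second is nondecreasing in $T$. If $J$ vanishes for all $T$, the forces and accelerations are constant, and boundedness forces $z=z_*$.

Fix $\rho>0$ and the compact invariant shell $S=\{\rho\le E-E_*\le M\}$, with $M$ above the eventual energy bound. By compactness, $J(\cdot,T_0)\ge c_\rho>0$ on $S$ for some $T_0$. Since $J$ is additive along orbits and the boundary term is bounded, there is $T_1$ with

$$\int_0^{T_1}\nabla\bar U\cdot\nabla\bar R\,dt\ge2\quad\text{for all orbits in }S.$$

By (A1) and Gronwall's inequality, true solutions follow the averaged ones over a time $T_1$ with error $O(\lambda+1/\omega)$. For small $\lambda$, the same integral is therefore at least 1 along true solutions starting in $S$. On any interval spent in $S$, Lemma 1 now gives

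$$\Delta E\le\rho-\frac{\lambda|I|}{2T_1},$$

provided $\lambda\le\lambda_0(\rho)$. Hence every solution eventually satisfies $E-E_*\le2\rho$.

*Contraction near the compressed state.* Let $h=2\pi/\omega$, and let $P_h$ be the period map from $\theta=\pi/2$ to $\theta=5\pi/2$. It is generated by $dz/d\theta=(h/2\pi)Y(z,\theta)$, where $Y$ is the right side of (2). We allow $h$ and $\lambda$ to have either sign.

Near $z_*$, the contacts $i\ge2$ stay closed, and $\delta_1$ has two simple zeros per period. Near each zero, take $\delta_1$ as the independent variable. The equations are then continuous in that variable and smooth in all the others. Thus $P_h$ is smooth in $(z,h,\lambda)$ near $(z_*,0,0)$.

Since $Y$ depends on $\theta$ only through $\sin\theta$, we have $P_{-h}=P_h^{-1}$. As for symmetric integrators [13], expanding this identity shows that the $h^2$ coefficient of $P_h$ is $\frac12(D\bar Y)\bar Y$. Therefore

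$$P_h=\phi_h+O(h^3)\quad\text{in }C^2,$$

where $\phi_h$ is the flow of $\bar Y$.

With $v=p-\lambda\nabla\bar R$, that flow is

$$\dot x=v,\qquad \dot v=-\nabla\bar U-\lambda\bar R''v .$$

Its equilibrium $z_\lambda$ has $x=x_*$ and $v=0$. Both $\bar U''$ and $\bar R''$ are positive definite near $x_*$. For a small fixed $b>0$, the function

$$\mathcal L=\tfrac12|v|^2+\bar U(x)-\bar U(x_*)+b\lambda(x-x_*)\cdot v$$

satisfies $\mathcal L\asymp|z-z_\lambda|^2$ and $\dot{\mathcal L}\le-c\lambda\mathcal L$, in a neighborhood independent of $\lambda$.

The implicit function theorem, applied to $(P_h(z)-z)/h$, gives a fixed point $z_\lambda+\zeta$ with $\zeta=O(h^2)$. The shifted map $\hat P(z)=P_h(z+\zeta)-\zeta$ fixes $z_\lambda$. Because $D^2\phi_h=O(h)$, we have $D\hat P-D\phi_h=O(h^3)$. It follows that

$$\mathcal L(\hat Pz)\le(1-c\lambda h+Ch^3)\,\mathcal L(z).$$

The factor is less than 1 for small $\lambda$, since $h^2\le C\lambda^{10/9}$. Choosing $\rho$ small proves global exponential attraction.

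On the periodic orbit, $\dot x=O(h+\lambda)$ and $x-x_*=O(h^2+\lambda h)$. Hence $F=\delta_*^{3/2}+O(\lambda)$. ∎

### E. Nondegeneracy of the standing wave

Let $N$ be odd and put $Z=q_0^{5/2}$. Then $\dot q^2=\frac45(Z-|q|^{5/2})$. Along $Q$ the overlaps are $q,-q,-q,q,q,\dots$, and substitution confirms that $Q$ is a free motion.

**Lemma 2.** *Every $2\pi$-periodic solution of $\ddot\xi+U_0''(Q)\xi=0$ is a multiple of $\dot Q$.*

*Proof.* For $\pm q>0$ we have $U_0''(Q)=\frac32|q|^{1/2}K_\pm$, where $\xi\cdot K_\pm\xi$ is the sum of $(\xi_{i-1}-\xi_i)^2$ over the closed contacts. Each $K_\pm$ splits into blocks of three kinds:

- triples centered on an even bead, with eigenvalues $0,1,3$ and eigenvectors $(1,1,1)$, $(1,0,-1)$, $(1,-2,1)$;
- an end bead pressed against a wall, with eigenvalue $1$;
- a free even bead, with eigenvalue $0$.

Every even bead is a center for one sign of $q$ and is free for the other.

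As for other straight-line motions in homogeneous potentials [14], the problem reduces to scalar equations. On $[0,\pi/2]$ they read $\ddot y+\frac32\kappa q^{1/2}y=0$, where $\kappa$ is the eigenvalue. Direct differentiation verifies the following solutions.

| $\kappa$ | even in $t$ | odd in $t$ |
|---|---|---|
| 0 | $1$ | $t$ |
| 1 | $t\dot q+4q$ | $\dot q$ |
| 3 | $q\dot q\int_0^tq^{1/2}dt'+\frac{20}9Z-4q^{5/2}$ | $q\dot q$ |

The even and odd parts of a periodic solution are again solutions, with the same parity about $t=\pi$. We treat them separately, matching at $t=\pi/2$ and using the reflection $t\mapsto\pi-t$ on the right. Below, $\xi$ and $\dot\xi$ denote values at $\pi/2$.

For the even solutions, the ratio $\dot y/y$ at $\pi/2$ equals $0$, $10/\pi$ and $\frac9{25}\int_0^{\pi/2}q^{1/2}dt$, respectively. Hence $\dot\xi=B_+\xi=-B_-\xi$, where $B_\pm$ is nonnegative and has the same kernel as $K_\pm$. It follows that $K_+\xi=K_-\xi=0$. Every contact is closed for one sign of $q$, so $\xi=0$, and then $\dot\xi=0$.

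For the odd solutions, the $\kappa=3$ components of $\xi$ and the $\kappa=1$ components of $\dot\xi$ vanish. If $\Pi_\pm$ projects onto $\ker K_\pm$, then

$$\tfrac2\pi|\Pi_+\xi|^2=\xi\cdot\dot\xi=-\tfrac2\pi|\Pi_-\xi|^2 .$$

Both projections vanish, so $\xi$ lies in the $\kappa=1$ eigenspace of both matrices. Its even components are therefore zero and its odd components alternate in sign. After subtracting a multiple of $\dot Q$, we have $\xi=0$.

Now $\dot\xi$ lies in the $\kappa=3$ eigenspace of both matrices. Its component at each center vanishes, because that bead is free for the other sign of $q$. Thus $\dot\xi=0$. ∎

### F. The coefficients $\gamma_n$

Let $\psi=q^{3/2}$ and $u=\pi/2-t\in[0,\pi/2]$, and let primes denote $d/du$. Then

$$\psi''=\tfrac35Zq^{-1/2}-\tfrac{21}{10}q^2,\qquad (q^2)''=\tfrac85Z-\tfrac{18}5q^{5/2}.$$

With $v_0=|\dot q(\pi/2)|$, the difference $\psi''-\frac34v_0^{3/2}u^{-1/2}$ is $C^1$. Two integrations by parts and the Fresnel integrals give

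$$\gamma_n=-\tfrac32\sqrt\pi\,v_0^{3/2}n^{-5/2}\cos\!\big(\tfrac{n\pi}2-\tfrac\pi4\big)+O(n^{-3}). \tag{A4}$$

The cosine has modulus $2^{-1/2}$, so it remains to show that no $\gamma_n$ vanishes.

Clearly $\gamma_1>0$. In general $|\gamma_n|=2n^{-2}|S_n|$, where $S_n$ is the integral over $[0,\pi/2]$ of $\psi''\sin nu$ for odd $n$, and of $\psi''\cos nu$ for even $n$. Comparing $y^{5/2}$ with $y^2$ in the period integral shows that $q_0^{1/2}<5/4$.

Let $n\ge3$ be odd. Since $q$ increases with $u$, integration by parts gives

$$\int q^{-1/2}\sin nu\,du\ge\frac{q_0^{-1/2}}n,\qquad \int q^{5/2}\sin nu\,du\le\frac Zn .$$

The formula for $(q^2)''$ then yields $\int q^2\sin nu\,du\le2Z/n^3$. Hence

$$S_n\ge\frac{3Z}{5n}\Big(q_0^{-1/2}-\frac7{n^2}\Big)>0 .$$

Let $n$ be even, and put $r=q^{5/2}/Z$. Then

$$n^2S_n=\int_0^{\pi/2}\psi''''(1-\cos nu)\,du,\qquad \frac{\psi''''}Z=\frac{9}{25r}+\frac{189r}{25}-\frac{171}{50}>-\frac18 .$$

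For $t\le\frac12$ we have $q\ge q_0(1-\frac12q_0^{1/2}t^2)\ge\frac{27}{32}q_0$. There $r>3/5$, and so $\psi''''/Z>1.7$. The weight $1-\cos nu$ has integral at least $1/4$ over that range, and its total integral is $\pi/2$. Thus

$$n^2S_n/Z>1.7/4-\pi/16>0.$$

This proves $|\gamma_n|\asymp n^{-5/2}$ for all $n$.

### G. Proof of Theorem 2

Choose $a=(\omega/n)^4$. Then $\nu=n$, $\varepsilon n\le C_\alpha^{-4}$ and $\mu\le\varepsilon^{1/4}$. All estimates below are uniform in $n$ and $\varphi$, and all integrals are over one period $2\pi$.

*Reduction to one equation.* We seek a periodic $x=Q+\eta$, with $\eta\perp\dot Q$ in $L^2$, and a scalar $\sigma$ such that

$$\ddot x+\nabla U+\mu\frac d{dt}\nabla R=\sigma\dot Q . \tag{A5}$$

Let $\mathcal A=d^2/dt^2+U_0''(Q)$, and let $\Pi$ project orthogonally to $\dot Q$. By Lemma 2, both $\mathcal A^{-1}\Pi$ and $\mathcal A^{-1}\Pi\,\frac d{dt}$ are bounded from $C^0$ to $C^1$. Equation (A5) is equivalent to

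$$\eta=-\mathcal A^{-1}\Pi\Big[\nabla U(Q+\eta,\theta)-\nabla U_0(Q)-U_0''(Q)\eta+\mu\frac d{dt}\nabla R(Q+\eta,\theta)\Big].$$

On the ball $\|\eta\|_\infty\le\rho_0$, the right side has Lipschitz constant at most $C[(\rho_0+\varepsilon)^{1/2}+\mu]$. It is $O(\varepsilon+\mu)$ at $\eta=0$. For small fixed $\rho_0$ and large $C_\alpha$, there is thus a unique fixed point, continuous in $\varphi$, with $\|\eta\|_{C^1}+|\sigma|\le C(\varepsilon+\mu)$. Since $\varepsilon n\le1$, Eq. (A5) improves this to

$$\|\eta\|_{W^{2,\infty}}\le C(\varepsilon+\mu).$$

Multiply (A5) by $\dot x$ and integrate. The result is

$$\sigma\int\dot Q\cdot\dot x\,dt=\mu\big[D+O(\varepsilon n+\mu)\big]-W,\qquad W=\varepsilon n\int f(s+\varepsilon\sin\theta)\cos\theta\,dt .$$

Here we used that the zeros of $q$ are simple, and that the energy and virial identities give $(N+1)\int_{-\pi/2}^{\pi/2}\dot q^2dt=D$. The integral multiplying $\sigma$ is positive.

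*The resonant work.* Suppose $y$ is periodic and $C^1$-close to $q$, with bounded $\ddot y$. For periodic $\chi\in W^{2,\infty}$, we claim that

$$\left|\int\chi f'(y)e^{ijt}dt\right|\le C\|\chi\|_{W^{2,\infty}}|j|^{-3/2},\qquad j\ne0. \tag{A6}$$

Indeed, $y$ has two simple zeros. At distance $d$ from them, the first two derivatives of $\chi f'(y)$ are $O(d^{-1/2})$ and $O(d^{-3/2})$. Integrate by parts once, estimate the region $d<1/|j|$ directly, and integrate by parts again on the rest. This gives (A6).

Write $s=q+\chi$, where $\chi=-\eta_1$. Then

$$\frac W{\varepsilon n}=\gamma_n\cos\varphi+\int_0^1\!\!\int\chi f'(q+r\chi)\cos\theta\,dt\,dr+\varepsilon\int_0^1\!\!\int\Xi_r(t,nt+\varphi)\,dt\,dr,$$

where $\Xi_r(t,\theta)=f'(s(t)+r\varepsilon\sin\theta)\sin\theta\cos\theta$. By (A6), the second term is $O((\varepsilon+\mu)n^{-3/2})$.

For the third term, expand $\Xi_r$ in a Fourier series in $t$ at fixed $\theta$, with coefficients $\hat\Xi_r(j,\theta)$. Changing variables from $t$ to $\theta$ gives

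$$\int\Xi_r(t,nt+\varphi)\,dt=\int\sum_{j\in\mathbb Z}\hat\Xi_r(jn,\theta)e^{ij(\theta-\varphi)}d\theta .$$

The $j=0$ term vanishes, because $\Xi_r$ has mean zero in $\theta$. By (A6), the other terms sum to $O(n^{-3/2})$. Therefore

$$W=\varepsilon n\big[\gamma_n\cos\varphi+O((\varepsilon+\mu)n^{-3/2})\big].$$

*Solving for the phase.* We have $|\gamma_n|\ge cn^{-5/2}$ and $\mu D/(\varepsilon n|\gamma_n|)=(\omega/\omega_n)^3$. The condition $\sigma=0$ thus becomes

$$\operatorname{sgn}(\gamma_n)\cos\varphi+O(\varepsilon n)=(\omega/\omega_n)^3\big[1+O(\varepsilon n+\mu)\big].$$

Take $C_\alpha$ large. If $\omega\le(1-\alpha)\omega_n$, the intermediate value theorem gives one root in $(0,\pi)$ and another in $(\pi,2\pi)$. In this range $\mu\le C\varepsilon$, which yields (6). The component $x_1$ has exactly two zeros per period, so the period is minimal.

If $\omega\ge(1+\alpha)\omega_n$, there is no root. Any periodic solution uniformly close to a translate of $Q$ can be shifted in time, in a locally unique way, so that $\eta\perp\dot Q$. Uniqueness of the fixed point therefore excludes such solutions. The same normalization shows that the two roots above give distinct responses. ∎

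### H. Proof of Theorem 1(b)

Let $N$ be odd, so that $\omega_n\ge cn^{1/2}\lambda^{-1/3}$. Choose $n=\lceil K\omega^2\lambda^{2/3}\rceil$, with a constant $K\ge2$ large enough that $\omega\le\omega_n/2$. Then

$$n^5/\omega^4\le C\omega^6\lambda^{10/3},$$

which is small when $\omega\le c\lambda^{-5/9}$. Theorem 2 applies with $\alpha=1/2$ and gives

$$\max F\asymp(\omega/n)^6\asymp\lambda^{-4}\omega^{-6}.$$

If $N+1$ is divisible by 3, use instead

$$Q=q\,(-1,1,0,-1,1,\dots),\qquad \ddot q=-f(q)+f(-2q),$$

with $q$ even, of minimal period $2\pi$, and positive exactly on $(-t_*,t_*)$ within one period. For $q>0$, the blocks of the linearization are triples and end beads, as before. For $q<0$, they are pairs and free beads. After a rescaling of time, the relative coordinate of a pair has $\kappa=1$, and all other coordinates have $\kappa=0$.

The proof of Lemma 2 carries over with matching at $t_*$. Its last step is immediate, because $K_-$ now has no $\kappa=3$ eigenspace. Formula (A4) holds with $t_*$ in place of $\pi/2$. Since $0<t_*<\pi$, at least one of any two consecutive large integers $n$ satisfies $|\gamma_n|\ge cn^{-5/2}$.

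Section G applies to these $n$, with $D=\sum_i\int[\frac d{dt}(\delta_i)_+]^2dt>0$ evaluated along $Q$. Taking $K$ large and increasing $n$ by at most one completes the proof. ∎
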